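# The two forms of Teissier's conjecture on extending valuations to completions are not equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be a valuation centered in an excellent local domain $R$. An extension of $\nu$ to a quotient of $\widehat R$ is *birational* if it changes neither the value group nor the residue field. Teissier's conjecture asks for a *tight* extension, for which this holds at every scale of the value group and on every birational model. Herrera, Olalla, Spivakovsky and Teissier recently announced a proof, and left open whether birational extensions are tight. We show that the two notions agree in rank at most two and differ in rank three, over every field. Over every field of positive characteristic we construct a rational valuation of a regular local ring which has a birational extension but no tight one, even after blowing up. In particular, the announced theorem is false, and it fails even for valuations which do extend without change of value group.

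## 1. Introduction

Rings are commutative and unital, and valuations are written additively.

Let $(R,\mathfrak m)$ be an excellent local domain with fraction field $K$, and let $\nu$ be a valuation of $K$ centered at $\mathfrak m$, with value group $\Gamma$. In Teissier's approach to local uniformization [10], one replaces $R$ by a quotient $\widehat R/H$ with $H\cap R=(0)$ and extends $\nu$ to it, disturbing the graded ring $\operatorname{gr}_\nu R$ as little as possible. This requirement has two forms.

- The weak form asks that the extension of graded rings be birational.
- The strong form asks for birationality within each convex subgroup of $\Gamma$. Its existence was conjectured in [10, 5.19], and restated as the existence of tight extensions in [3, Conjecture 1].

The paper [4] announces a proof of the strong form. Its abstract records as open whether a birational extension must be tight. We answer this question, and show that even the two existence problems are different:

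**In every positive characteristic there is a valuation of a regular local ring which extends to the completions of all its birational models with the same value group and residue field, but which has no tight extension, before or after blowing up.**

The problem behind the conjecture is local uniformization in positive characteristic. We do not solve it, and our results have no bearing on its truth. They concern only the passage to the completion.

Let $r$ be the rank of $\nu$, and let $\Gamma=\Delta_0\supsetneq\dots\supsetneq\Delta_r=(0)$ be the convex subgroups of $\Gamma$. We write $\kappa(P)$ for the residue field at a prime $P$.

### 1.1. Trees of extensions

Let $\mathcal T(R)$ be the directed set of local rings $R'\subset K$ which are essentially of finite type over $R$ and dominated by the valuation ring of $\nu$. For such a ring, put
$$P'_\ell=\{a\in R'\mid \nu(a)\notin\Delta_\ell\},\qquad \nu(0)=\infty .$$
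The field $\kappa(P'_\ell)$ carries the residual valuation induced by $\nu$, with values in $\Delta_\ell$.

**Definition 1.** An *extension of $\nu$ to $\widehat{R'}$* is a prime $H'\subset\widehat{R'}$ with $H'\cap R'=(0)$, together with a valuation $\widehat\nu$ of $\widehat{R'}/H'$ which is centered at the maximal ideal and restricts to $\nu$. Put $G=\operatorname{gr}_\nu R'$ and $\widehat G=\operatorname{gr}_{\widehat\nu}(\widehat{R'}/H')$.

The extension is *birational* if $G$ and $\widehat G$ have the same fraction field. It is *scalewise birational* if it is birational and the following holds for $1\le \ell\le r-1$:

$(S_\ell)$ For every homogeneous $b\in\widehat G$ of degree in $\Delta_\ell$, there is a non-zero homogeneous $a\in G$ of degree in $\Delta_\ell$ with $ab\in G$.

Birationality is the case $\ell=0$ of this condition. It is part of the notion as used in [4].

**Definition 2.** An *extension over $\mathcal T(R')$* consists of extensions $(H'',\widehat\nu)$ to $\widehat{R''}$, for all $R''\in\mathcal T(R')$, compatible with the maps between the completions. It is *birational* if all its members are birational, and *tight* if all its members are scalewise birational.

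This agrees with the original definition of tightness, by [3, Proposition 6.7]. Our main result is the following.

**Theorem 1.1.** *Let $k$ be any field of characteristic $p>0$. There are a localization $R$ of a polynomial ring in six variables over $k$, and a valuation $\nu$ centered in $R$, of rank three and with residue field $k$, such that:*

1. *$\nu$ has a birational extension over $\mathcal T(R)$;*
2. *$\nu$ has no tight extension over $\mathcal T(R')$, for any $R'\in\mathcal T(R)$;*
3. *$\nu$ has no scalewise birational extension to $\widehat R$.*

Part (2) contradicts [4, Theorem 1.1], and part (3) contradicts the version for a single ring stated in the introduction of [4]. Remark 1 below locates the gap in the proof.

For an individual extension, the two notions differ in every characteristic.

**Theorem 1.2.** *Let $k$ be any field. There are a localization $R$ of a polynomial ring in five variables over $k$, a valuation $\nu$ centered in $R$, of rank three and with residue field $k$, and a birational extension over $\mathcal T(R)$ none of whose members is scalewise birational.*

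The rank is optimal in both theorems, and infinitely generated residue fields are unavoidable in Theorem 1.2.

**Theorem 1.3.** *Let $R$ and $\nu$ be arbitrary, and consider a birational extension over $\mathcal T(R)$.*

1. *If $r\le2$, the extension is tight.*
2. *Suppose that for $1\le\ell\le r-1$ the residue field of the coarsening $K^*\to\Gamma/\Delta_\ell$ is finitely generated over $\kappa(P_\ell)$. Then the extension is tight over $\mathcal T(R')$ for some $R'\in\mathcal T(R)$.*

**Earlier work.** Extensions of valuations to completions were studied by Heinzer and Sally [2], and classified in [3]. Cutkosky [1] showed that the graded ring need not stay the same. We use Hahn series in the tradition of Kaplansky [5]; Teissier [11] applies them to complete local rings. Producing an infinite residue extension from the coefficients of a single series is a standard device, for which see Kuhlmann [6]. The Frobenius argument in Lemma 3.3 is modelled on the dense subfields of perfect fields constructed by Temkin [12]. No theorem of [4] is used below.

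## 2. Scales and substitution

### 2.1. A criterion at each scale

An extension of valued fields is *immediate* if it changes neither the value group nor the residue field.

**Lemma 2.1.** *Let $(H',\widehat\nu)$ be an extension of $\nu$ to $\widehat{R'}$, and put $B=\widehat{R'}/H'$.*

1. *The extension is birational if and only if $K\subset\operatorname{Frac}B$ is immediate.*
2. *Assume that it is birational, and put $Q_\ell=\{b\in B\mid\widehat\nu(b)\notin\Delta_\ell\}$. Then $(S_\ell)$ holds if and only if $\kappa(P'_\ell)\subset\kappa(Q_\ell)$ is immediate for the residual valuations.*

*In particular, under $(S_\ell)$, every value $\widehat\nu(b)$ with $b\in B$ which lies in $\Delta_\ell$ belongs to the value group of $\kappa(P'_\ell)$.*

*Proof.* Let $A$ be a valued domain. Inverting the non-zero homogeneous elements of $\operatorname{gr}A$ gives $\operatorname{gr}(\operatorname{Frac}A)$. Its degrees form the value group, and its part of degree zero is the residue field.

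Hence an inclusion $A\subset B$ gives an immediate extension of fields exactly when every homogeneous $b\in\operatorname{gr}B$ satisfies $ab\in\operatorname{gr}A$ for some non-zero homogeneous $a\in \operatorname{gr}A$. If a non-homogeneous $a$ has this property, so does its component of lowest degree. This proves (1).

For (2), the components of $G$ and $\widehat G$ with degrees in $\Delta_\ell$ form the graded rings of $R'/P'_\ell$ and $B/Q_\ell$. Apply the same argument to these two domains. $\square$

*Proof of Theorem 1.3.* (1) It suffices to show that $(S_{r-1})$ always holds. Let $b\in\widehat{R'}/H'$ have value in $\Delta_{r-1}$, and let $\gamma>0$ be the least value of an element of $\mathfrak m'$. The group $\Delta_{r-1}$ is convex and archimedean, so $N\gamma>\widehat\nu(b)$ for some $N$. Choose $a\in R'$ congruent to $b$ modulo $\mathfrak m'^N$. Then $a$ and $b$ have the same initial form.

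(2) Choose $R'$ such that each $\kappa(P'_\ell)$ is the whole residue field of the corresponding coarsening. This is possible because each generator of that field, or its inverse, lifts to the valuation ring of $\nu$. The same equality then holds for every $R''\in\mathcal T(R')$.

Thus $\kappa(P''_\ell)$ has value group $\Delta_\ell$ and the same residue field as $\nu$. Since the extension is birational, $\kappa(Q_\ell)$ cannot have a larger value group or residue field. Lemma 2.1 applies. $\square$

### 2.2. Substitution in Hahn series

Let $k((t^\Lambda))$ be the field of Hahn series with exponents in an ordered abelian group $\Lambda$. A family of series is *summable* if the union of their supports is well ordered and each exponent occurs in only finitely many of them.

We use Neumann's lemma [9]: if $g_1,\dots,g_s$ have positive order, then the monomials $g^\alpha$, $\alpha\in\mathbf N^s$, form a summable family. It gives a $k$-algebra homomorphism
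$$k[[T_1,\dots,T_s]]\longrightarrow k((t^\Lambda)),\qquad F\longmapsto F(g),$$
compatible with composition of power series.

**Lemma 2.2.** *Let $R$ be essentially of finite type over $k$, and let $\nu$ be induced by a $k$-embedding $K\subset k((t^\Lambda))$. Then the inclusions of the rings $R'\in\mathcal T(R)$ extend to compatible homomorphisms $\widehat{R'}\to k((t^\Lambda))$. These define an extension of $\nu$ over $\mathcal T(R)$, which is birational if $\Gamma=\Lambda$.*

*Proof.* The residue field of $\nu$ is $k$. So $R'$ is the localization of a ring $k[g_1,\dots,g_s]$ at $(g_1,\dots,g_s)$, with $\nu(g_i)>0$. We have $\widehat{R'}=k[[T]]/Ik[[T]]$, where $I\subset k[T]$ is the ideal of relations among the $g_i$. Substitution kills $I$, and so defines a map on $\widehat{R'}$.

Compatibility with composition shows that this map is independent of the generators and commutes with $\widehat{R'}\to\widehat{R''}$. Its image consists of elements of non-negative order, and the maximal ideal goes to elements of positive order. Take $H'$ to be its kernel. The last assertion follows from Lemma 2.1. $\square$

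**Remark 1.** The proof in [4] rests on its Lemma 3.3. In rank one, that lemma says that if $\{H'\}$ is a maximal compatible system of primes with $H'\cap R'=(0)$, then every non-zero element of $\widehat R/H$ has a non-zero multiple in $R$.

Take $R=k[x,y]_{(x,y)}$, with the monomial valuation $\nu(x)=1$, $\nu(y)=\sqrt2$. Every non-zero element of $\widehat R$ becomes a unit times a monomial in the completion of a suitable monomial blow-up. Hence $H=(0)$. But if $\varphi\in xk[[x]]$ is transcendental over $k(x)$, then $y-\varphi(x)$ has no non-zero multiple in $R$.

The step that fails is the lifting of primes. A prime of $\widehat R$ need not lie under a prime of the completion of a blow-up along $\nu$.

## 3. A valuation with a birational extension and no tight extension

In this section we prove Theorem 1.1. Let $k$ have characteristic $p$, and put $n=p+1$. We shall use that $n>p$ and that $p\nmid n$.

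We first build a valued field in which power series can be summed; this gives the birational extension. We then show that a tight extension would force a certain formal element to be too small. Its approximate $p^j$-th roots would then have values outside $\Gamma$.

### 3.1. The ambient valued field

For $j\ge0$, put
$$F_j=k((x))((\xi_j)),\qquad A_j=F_j[[w_j,w_{j+1}]].$$
Define local $k((x))$-algebra homomorphisms $\theta_j\colon A_j\to A_{j+1}$ by
$$\xi_j\mapsto\xi_{j+1}^p+w_{j+2},\qquad w_j\mapsto\xi_{j+1}w_{j+1}^n,\qquad w_{j+1}\mapsto w_{j+1}.\tag{3.1}$$
On $F_j$ this means Taylor expansion, with the Hasse derivatives $\partial^{(e)}$ in $\xi_j$. Explicitly, the coefficient of $w_{j+1}^aw_{j+2}^e$ in $\theta_j\big(\sum c_{b,d}\,w_j^bw_{j+1}^d\big)$ is the finite sum
$$\sum_{nb+d=a}\xi_{j+1}^b\,(\partial^{(e)}c_{b,d})(\xi_{j+1}^p).\tag{3.2}$$

**Lemma 3.1.** *If $f\in A_j$ is non-zero, then for all large $i$ its image in $A_i$ is a unit times a power of $w_i$.*

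*Proof.* Write $f=w_j^dg$ with $w_j\nmid g$. Call the order $e$ of $g \bmod w_j$ in $F_j[[w_{j+1}]]$ the *type* of $f$. We show that $\theta_j(f)$ is non-zero, of type at most $e/(np)$. Since type zero is the desired conclusion, this suffices.

Give $w_j$ weight $n$ and $w_{j+1}$ weight $1$. The weighted order $a$ of $g$ is at most $e$. Write the initial form of $g$ as $\sum_b c_bw_j^bw_{j+1}^{a-nb}$, and put
$$C(T)=\sum_b c_bT^b\in F_j[T].$$
Then $C\ne0$ and $\deg C\le e/n$. We have $\theta_j(g)=w_{j+1}^ag_1$, where $g_1 \bmod w_{j+1}$ is the image of $C$ under
$$F_j[T]\longrightarrow F_{j+1}[[w_{j+2}]],\qquad c\mapsto\theta_j(c),\quad T\mapsto\xi_{j+1}.$$
This map sends the irreducible polynomial $T^p-\xi_j$ to $-w_{j+2}$. It sends polynomials prime to $T^p-\xi_j$ to units, because the induced map to $F_{j+1}$ has kernel $(T^p-\xi_j)$.

So the order of $g_1\bmod w_{j+1}$ is the multiplicity of $T^p-\xi_j$ in $C$, which is at most $e/(np)$. Finally, $\theta_j(w_j)$ is a unit times $w_{j+1}^n$. $\square$

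It follows that the $\theta_j$ are injective and that $A=\bigcup A_j$ is a valuation ring of rank one. Let $v$ be its valuation, normalized by $v(w_j)=n^{-j}$. Its value group is $\mathbf Z[1/n]$. Its residue field is $F=\bigcup F_j$, in which $\xi_j=\xi_{j+1}^p$. A bar will denote the residue in $F$.

The field $F$ has a valuation of rank two: first take the order in $\xi_j$, then the order in $x$ of the leading coefficient. Let $\omega$ be the composition of $v$ with this valuation. It has rank three and residue field $k$. Its value group $\Gamma$ is generated by $\omega(x)$, the $\omega(\xi_j)$ and the $\omega(w_j)$, and
$$\Delta_2=\mathbf Z\,\omega(x),\qquad \Delta_1=\Delta_2\oplus\mathbf Z[1/p]\,\omega(\xi_0),\qquad \Gamma/\Delta_1=\mathbf Z[1/n].\tag{3.3}$$

### 3.2. The ring and its valuation

Put $a_i=(i+1)!$ and
$$\psi_j=\sum_{i\ge j}x^{a_ip^{\,i-j}}\in xk[[x]].$$
Then $\psi_j=x^{a_j}+\psi_{j+1}^p$. Consequently
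$$\psi_i-\psi_j^{\,p^{j-i}}\in k[x]\quad(i\le j),\qquad\text{and we write}\quad \psi_0=P_j(x)+\psi_j^{\,p^j}.\tag{3.4}$$
The ratio of consecutive exponents in $\psi_j$ tends to infinity, so $\psi_j$ is transcendental over $k(x)$ by Liouville's argument. The field $E=\bigcup_jk(x,\psi_j)$ is therefore an infinite algebraic extension of $k(x,\psi_0)$.

In $A_0$, set
$$y=\psi_0+\xi_0,\qquad z=\sum_{j\ge1}\psi_jw_0^j.$$
Define
$$K=k(x,y,\xi_0,w_0,w_1,z),\qquad \nu=\omega|_K,$$
and let $R$ be the localization of $k[x,y,w_0,w_1,\xi_0w_1,z]$ at the ideal of the six listed generators. They all have positive value, and they generate $K$.

**Lemma 3.2.** *The field $K$ contains all the $\xi_j$ and $w_j$. Thus $\nu$ has value group $\Gamma$ and residue field $k$. The residue field of $v|_K$ is contained in $\bigcup_jk(x,\psi_j,\bar\xi_j)$.*

*Proof.* By (3.1), we have $\xi_{j+1}=w_j/w_{j+1}^n$ and $w_{j+2}=\xi_j-\xi_{j+1}^p$. This gives the first two assertions.

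The generators of $K$ lie in $E(\xi_0)[[w_0,w_1]]$. By (3.2), this ring maps into $E(\xi_j)[[w_j,w_{j+1}]]$ for every $j$. Lemma 3.1 then shows that a quotient of two of its elements of equal $v$-value has residue in some $E(\bar\xi_j)$. $\square$

**Lemma 3.3.** *For each $j$ there is $u_j\in k(x,\psi_0,w_0,z)$ with $u_j\equiv\psi_j \pmod{w_0}$ in $k((x))[[w_0]]$.*

*Proof.* Let $C$ be the $w_0$-adic closure of $k(x,\psi_0,w_0,z)$ in $k((x))((w_0))$. It is a closed subfield. We prove by induction that it contains every $\psi_j$.

Suppose $\psi_0,\dots,\psi_s\in C$. For any $i\ge0$,
$$z^{p^i}=\sum_{j\ge1}\psi_j^{\,p^i}w_0^{\,jp^i}.$$
By (3.4), the terms with $j\le s+i$ lie in $C$. Subtract them and divide by $w_0^{(s+i+1)p^i}$. We obtain an element of $C$ congruent to $\psi_{s+i+1}^{\,p^i}$ modulo $w_0^{p^i}$.

Again by (3.4), $\psi_{s+i+1}^{\,p^i}$ differs from $\psi_{s+1}$ by a polynomial in $x$. Letting $i$ tend to infinity gives $\psi_{s+1}\in C$. $\square$

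In particular, the $w_0$-adic residue field of $k(x,\psi_0,w_0,z)$ contains $E$. It is infinite over the residue field $k(x,\psi_0)$ of $k(x,\psi_0,w_0)$, so $z$ is transcendental over the latter field. The elements $\xi_0,w_1$ are algebraically independent over $k((x))[[w_0]]$. Hence $K$ has transcendence degree six, and $R$ is a localization of a polynomial ring.

For $j\ge1$, define elements of $K$ by
$$y_j=u_j+\xi_j,\qquad \rho_j=y-P_j(x)-y_j^{\,p^j}.$$
We have $\nu(y_j)>0$ and $\bar y_j=\psi_j+\bar\xi_j$.

**Lemma 3.4.** *We have $v(\rho_j)=p^{j-1}/n^{j+1}$.*

*Proof.* By (3.1) and (3.4),
$$\rho_j=(\xi_0-\xi_j^{\,p^j})+(\psi_j-u_j)^{p^j}=\sum_{i=0}^{j-1}w_{i+2}^{\,p^i}+(\psi_j-u_j)^{p^j}.$$
The values $v(w_{i+2}^{p^i})=p^i/n^{i+2}$ are less than $1$ and strictly decreasing in $i$. The last term has value at least $1$. So the term with $i=j-1$ determines the value. $\square$

### 3.3. The birational extension

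We prove Theorem 1.1(1). Regard $A_j$ as a subring of
$$k((x))((\xi_j))((w_j))((w_{j+1})),$$
which is the Hahn field of the lexicographically ordered group $\mathbf Z^4$. A family in $A_j$ is summable exactly when, for each monomial in $w_j,w_{j+1}$, its coefficients form a summable family in $F_j$. In that case its sum lies in $A_j$.

Formula (3.2) involves only finite sums, Hasse derivatives, the substitution $\xi_j\mapsto\xi_{j+1}^p$, and multiplication by monomials. Therefore $\theta_j$ preserves summable families and their sums.

Let $R'\in\mathcal T(R)$ be a localization of $k[g_1,\dots,g_s]$, with $\nu(g_i)>0$. For large $j$, all the $g_i$ lie in $A_j$. The constant term of $g_i$ is its residue $\bar g_i\in F_j$, which is zero or has positive value. So $g_i$ has positive order in the Hahn field.

As in Lemma 2.2, substitution defines a homomorphism $\widehat{R'}\to A_j$. By the preceding paragraph, the resulting maps $\widehat{R'}\to A$ do not depend on $j$, and they are compatible as $R'$ varies. The constant term of an element of the image is zero or has non-negative value, and this value is positive on the maximal ideal. Thus $\omega$ is centered at the maximal ideal of the image.

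The kernels of these maps, together with $\omega$, form an extension over $\mathcal T(R)$. Its value group is $\Gamma$ and its residue field is $k$. By Lemmas 2.1 and 3.2, it is birational. $\square$

### 3.4. The obstruction

Let $(H',\widehat\nu)$ be any birational extension of $\nu$ to some $\widehat{R'}$, and put $L=\operatorname{Frac}(\widehat{R'}/H')$. We again write $v$ for the coarsening of $\widehat\nu$ with values in $\Gamma/\Delta_1=\mathbf Z[1/n]$.

Let $\widehat\psi_j\in L$ be the image of $\psi_j$ under $k[[x]]\to\widehat{R'}$. This element need not equal any element of $K$; for instance, $\widehat\psi_0$ need not equal $y-\xi_0$. Put
$$\eta=y-\widehat\psi_0,\qquad \eta_j=y_j-\widehat\psi_j.$$
Identity (3.4) holds in $k[[x]]$, and therefore
$$\eta_j^{\,p^j}=\eta-\rho_j\qquad\text{in }L.\tag{3.5}$$

**Proposition 3.5.** *For every birational extension, $\eta\neq0$ and $v(\eta)=0$.*

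*Proof.* Since $\eta$ lies in $\widehat{R'}/H'$, we have $v(\eta)\ge0$. Suppose that $v(\eta)>0$, allowing the value $\infty$.

By Lemma 3.4, $v(\rho_j)$ tends to $0$. So $v(\rho_j)<v(\eta)$ for large $j$, and (3.5) gives
$$v(\eta_j)=\frac{v(\rho_j)}{p^j}=\frac1{p\,n^{j+1}}.$$
This number does not belong to $\mathbf Z[1/n]$, a contradiction. $\square$

*Proof of Theorem 1.1(3).* Four of the six generators of $R$ have positive $v$-value. So $\kappa(P_1)=k(x,\bar y)$, where $\bar y=\psi_0+\bar\xi_0$. For a non-zero polynomial $f$ we have $f(x,\psi_0)\ne0$, and hence $f(x,\bar y)$ has value in $\mathbf Z\nu(x)$. The value group of $\kappa(P_1)$ is therefore $\mathbf Z\nu(x)$.

Suppose that there is a scalewise birational extension to $\widehat R$. By Proposition 3.5, $\widehat\nu(\eta)\in\Delta_1$. By Lemma 2.1, $\widehat\nu(\eta)\in\mathbf Z\nu(x)$.

Let $\psi^{[N]}\in k[x]$ be the truncation of $\psi_0$ in degrees less than $N$. Then
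$$\eta=(y-\psi^{[N]})-(\widehat\psi_0-\psi^{[N]}).$$
The first term is in $K$ and has value at least $N\nu(x)$, by the definition of $y$. The second term is divisible by $x^N$ in $\widehat R/H$. Thus $\widehat\nu(\eta)\ge N\nu(x)$ for every $N$, which is impossible in $\mathbf Z\nu(x)$. $\square$

*Proof of Theorem 1.1(2).* Suppose that there is a tight extension over $\mathcal T(R')$. The field $\kappa(P'_1)$ is finitely generated over $k$. By Lemma 3.2, it is contained in $k(x,\psi_N,\bar\xi_N)$ for some $N\geq 1$.

For $j\ge N$, let $R^{(j)}\in\mathcal T(R')$ be the localization of $R'[y_j]$ at the center of $\nu$. By (3.4),
$$\psi_N-\big(\bar y_j^{\,p^{j-N}}-\bar\xi_N\big)\in k[x].$$
Consequently
$$\kappa(P^{(j)}_1)\subset k(x,\bar y_j,\bar\xi_N).$$
Non-zero polynomials in $x$ and $\bar y_j$ have values in $\mathbf Z\nu(x)$, because $\psi_j$ is transcendental. So in a polynomial in $\bar\xi_N$ with such coefficients, the non-zero terms have distinct values. The field on the right therefore has value group
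$$\Lambda_N=\mathbf Z\nu(x)\oplus\mathbf Z\nu(\xi_N),$$
which is independent of $j$.

By Proposition 3.5 and Lemma 3.4, $v(\eta)=0<v(\rho_j)$. Then (3.5) gives
$$\widehat\nu(\eta)=p^j\,\widehat\nu(\eta_j),\qquad \widehat\nu(\eta_j)\in\Delta_1.$$
The element $\eta_j$ comes from the completion of $R^{(j)}$. By tightness and Lemma 2.1, $\widehat\nu(\eta_j)\in\Lambda_N$.

Thus $\widehat\nu(\eta)$ is divisible by every power of $p$ in the free abelian group $\Lambda_N$, and so it is zero. But $\eta$ lies in the maximal ideal of $\widehat{R'}/H'$. This contradiction completes the proof of Theorem 1.1. $\square$

**Remark 2.** The extension of §3.3 is scalewise birational on a cofinal family of rings. Given $R'$, choose $N$ with $\kappa(P'_1)\subset F_N$ and adjoin $\xi_N$. The residues of all elements of the completion then lie in $F_N$, whose value group is $\Lambda_N$, so $(S_1)$ holds. Condition $(S_2)$ is automatic, by the proof of Theorem 1.3(1).

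Hence Theorem 1.1 does not address the variant of the conjecture in which only a cofinal family is required to be scalewise birational. The next section shows that a given birational extension need not satisfy even that variant.

## 4. A birational extension which is nowhere scalewise birational

We prove Theorem 1.2. Let $k$ be any field, and let $n$ now denote a prime different from its characteristic. Order
$$\Gamma=\mathbf Z\oplus\mathbf Z[1/n]\oplus\mathbf Z$$
lexicographically. In $k((t^\Gamma))$, put $w=t^{(1,0,0)}$, $\xi^a=t^{(0,a,0)}$ and $x=t^{(0,0,1)}$.

Choose $\varphi\in xk[[x]]$ transcendental over $k(x)$, and set
$$\eta=\sum_{j\ge1}\xi^{\,j+n^{-j}},\qquad y=\varphi(x)+\eta,\qquad z=\sum_{j\ge1}\xi^{\,n^{-j}}w^j.$$
Let $R$ be the localization of $k[x,y,\xi,w,z]$ at $(x,y,\xi,w,z)$. Let $K$ be its fraction field, and let $\nu$ be the order valuation. Put
$$D_N=k(x,y,\xi^{1/n^N}),\qquad D=\bigcup_ND_N.$$

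**Lemma 4.1.** *The value group of $D_N$ is $0\oplus n^{-N}\mathbf Z\oplus\mathbf Z$. The residue field of the $w$-adic valuation of $K$ is $D$.*

*Proof.* Let $f$ be a non-zero polynomial. Then $f(x,y)$ is the sum of $f(x,\varphi(x))\ne0$ and terms of positive order in $\xi$. Its value therefore lies in $\mathbf Z\nu(x)$. The non-zero terms of a polynomial in $\xi^{1/n^N}$ with such coefficients have distinct values. This proves the first assertion, and also shows that $x,y,\xi$ are algebraically independent.

We have $K\subset D((w))$. Let $C$ be the closure of $K$ in this field; it is complete and has the same residue field as $K$. Suppose that $\xi^{n^{-i}}\in C$ for all $i<j$. Subtracting the first $j-1$ terms from $z$ and dividing by $w^j$ gives an element of $C$ with residue $\xi^{n^{-j}}$.

By Hensel's lemma, $T^{n^j}-\xi$ has a root in $C$ with this residue. By uniqueness of such a root in $D((w))$, it is $\xi^{n^{-j}}$. Induction on $j$ gives $D\subset C$. $\square$

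Thus $\nu$ has value group $\Gamma$. The element $w$ is transcendental over $D_0$, and $z$ is transcendental over $D_0(w)$ because $D/D_0$ is infinite. So $R$ is a localization of a polynomial ring in five variables. Lemma 2.2 gives a birational extension over $\mathcal T(R)$.

Let $R'\in\mathcal T(R)$. The finitely generated field $\kappa(P'_1)$ lies in some $D_N$ with $N\ge1$. The image of $\widehat{R'}$ contains $\xi$ and $\eta=y-\varphi(x)$. We produce from them a value which does not occur in $D_N$.

Put $s=\xi^{1/n^N}$, and write the truncation $\sum_{j\le N}\xi^{\,j+n^{-j}}$ as $h(s)$, with $h\in k[T]$. Define
$$f(T)=\prod_{\zeta^{n^N}=1}\big(T-h(\zeta s)\big),$$
the product being taken over an algebraic closure of $k$. This is the characteristic polynomial of $h(s)$ over $k[\xi]$, so $f\in k[\xi][T]$.

The last exponent of $h$ is $Nn^N+1$, which is prime to $n$. Hence $h(\zeta s)\ne h(s)$ for $\zeta\ne1$. For such $\zeta$, the order in $\xi$ of $\eta-h(\zeta s)$ is one of the exponents $j+n^{-j}$ with $j\le N$, and so lies in $n^{-N}\mathbf Z$. For $\zeta=1$ the order is $N+1+n^{-N-1}$.

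It follows that $f(\eta)$ lies in the image of $\widehat{R'}$, and that its value belongs to $\Delta_1$ but not to the value group of $D_N$. By Lemma 2.1, condition $(S_1)$ fails for $R'$. Since $R'$ was arbitrary, Theorem 1.2 is proved. $\square$
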